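\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pr}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\overline{S}}

\title{\bf Finite-Energy Abelian Vortices with Neumann Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all finite-energy abelian BPS vortices that obey the Neumann boundary condition, on an arbitrary oriented Riemannian surface of finite area $A$. Nothing is assumed about the topology of the surface or the regularity of its boundary. A solution is determined by finitely many interior vortices together with a positive boundary measure carried by a set of zero capacity. All such data occur, provided their total mass $N$ satisfies $4\pi N<A$. The flux is $2\pi N$ and the energy is $\pi N$, but $2N$ need not be an integer. On a compact surface with smooth boundary, the known combinations of vortices and half-vortices are exactly the smooth solutions, and other fractional vortices of class $C^k$ exist if and only if $A>2\pi k$.
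\end{abstract}

\tableofcontents

\section{BPS vortices and the Neumann condition at finite energy}

Let $S$ be a connected, oriented surface with a smooth Riemannian metric of finite area $A$. Boundary points are not included in $S$. So $S$ may be the interior of a compact surface with boundary, but it may equally be any bounded plane domain, or a surface with cusps, or one of infinite genus. In a local complex coordinate $z=x^1+ix^2$ the metric is $\Omega\,|dz|^2$ and the Laplacian is $\Delta=\Omega^{-1}(\pr_1^2+\pr_2^2)$. Gradients are contracted using the metric, and an unadorned integral is over $S$ with respect to area.

The fields are a smooth section $\phi\not\equiv0$ of a Hermitian line bundle over $S$ and a smooth connection $D=d-ia$, with magnetic field $B=*da$. They satisfy the Bogomolny equations \cite{Bog}
\be\label{BPS}
D_1\phi+iD_2\phi=0\,,\qquad B=\half(1-|\phi|^2)\,.
\ee
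We write $\rho=|\phi|$ and $w=\rho^2=e^h$. The zeros $X_i$ of $\phi$ are isolated and have positive integer multiplicities $d_i$, and $h$ obeys the Taubes equation \cite{Tau}
\be\label{Taubes}
\Delta h+1-e^h=4\pi\sum_i d_i\,\delta_{X_i}\,.
\ee
Conversely, a locally integrable solution of (\ref{Taubes}) that is bounded above determines a smooth solution of (\ref{BPS}), uniquely up to gauge. Locally $h=2d_i\log|z|+u$, with $u$ smooth by elliptic regularity, and the fields are $\phi=z^{d_i}e^{u/2}$ and $a=-\half*du$.

On a solution, the current is the 1-form $J=\mathrm{Im}(\bar\phi D\phi)=\half*dw$. Away from the zeros, $|D\phi|^2=2|\nabla\rho|^2$ and
\be\label{weq}
\Delta w=4|\nabla\rho|^2-w(1-w)\,.
\ee
The energy is therefore
\be\label{energy}
E=\half\int\Big(B^2+|D\phi|^2+\tfrac14(1-w)^2\Big)=\int\Big(|\nabla\rho|^2+\tfrac14(1-w)^2\Big)\,.
\ee
If $E$ is finite, then $\Delta w$ is integrable.

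The Neumann condition is that no current flows along the boundary, and it has a standard weak form. Let $\cD$ be the space of real functions in $H^1_{\rm loc}(S)$ with finite Dirichlet integral, and let $\cD_b$ be the algebra of bounded functions in $\cD$. We call a finite-energy solution of (\ref{BPS}) a \emph{Neumann vortex} if
\be\label{Neumann}
2\int_S d(\zeta J)=\int(\nabla\zeta\cdot\nabla w+\zeta\Delta w)=0
\ee
for every $\zeta\in\cD_b$ such that $\nabla\zeta\cdot\nabla w$ is integrable. When $S$ is the interior of a smooth compact surface and the fields are $C^1$ up to the boundary, Stokes' theorem shows that (\ref{Neumann}) is equivalent to the pointwise vanishing of the tangential current $J_t$.

This boundary condition was introduced for BPS vortices by Manton and Zhao \cite{MZ}. They proved uniqueness for prescribed zeros, and existence on quotients of closed surfaces by a reflection, where they found half-vortices on the boundary. They left open both existence on other surfaces and whether a boundary vortex must be a half-vortex. Garc\'{\i}a-Lara \cite{GL} settled existence on every compact surface with smooth boundary: for finitely many zeros of integer multiplicity, totalling $q$ in the interior and $M$ on the boundary, there is a unique solution precisely when $4\pi(q+\half M)<A$, and its flux is $2\pi(q+\half M)$. This extends the theorem for closed surfaces \cite{Bra,Gar}. Fractional flux is also known to arise from real parabolic weights at finitely many punctures of a closed surface \cite{BG,BB}. In all this work, the singularities of $h$ are finite in number and their form is prescribed in advance.

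In this paper we prescribe nothing, and find all the Neumann vortices on every $S$ of finite area. The answer involves the Kuramochi compactification $\bS=S\cup\pr S$, which we construct in section 3. By a \emph{vortex measure} we mean a finite positive Borel measure $\mu$ on $\bS$ such that
\begin{enumerate}
\item[(i)] its restriction to $S$ is a finite sum $\sum_i d_i\delta_{X_i}$ with positive integers $d_i$,
\item[(ii)] it is carried by the minimal points of $\bS$,
\item[(iii)] it is \emph{polar}, meaning that it is carried by a countable union of compact sets of zero capacity.
\end{enumerate}
The last two conditions restrict only the boundary part of $\mu$. For the interior of a smooth compact surface, $\pr S$ is the ordinary boundary, (ii) is automatic, and the capacity in (iii) is logarithmic capacity. Our main result is the following.

\begin{quote}\itshape
The gauge classes of Neumann vortices on $S$ are in bijection with the vortex measures $\mu$ whose total mass $N$ satisfies $4\pi N<A$. The vortex corresponding to $\mu$ has zero divisor $\mu|_S$, magnetic flux $2\pi N$ and energy $\pi N$.
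\end{quote}

The bijection is given by equation (\ref{weak}) below. We construct the measure of a vortex in section 4 and the vortex of a measure in section 5, and defer uniqueness to section 8. The solutions of \cite{MZ,GL} are those whose boundary measure consists of atoms with masses in $\half\mathbb{N}$. In section 6 we determine exactly how much regularity forces a solution to be of this kind.

\section{First consequences of the boundary condition}

Take $\zeta=\min((\rho-1)_+,1)$ in (\ref{Neumann}). The term $\nabla\zeta\cdot\nabla w$ is integrable and non-negative, and by (\ref{weq}), $\zeta\Delta w\ge\zeta w(w-1)\ge0$. So $\zeta w(w-1)$ vanishes, and
\be
w\le1\,,\qquad h\le0\,.
\ee
In particular $w\in\cD_b$, and (\ref{Neumann}) holds for all $\zeta\in\cD_b$. The choice $\zeta=1$ gives
\be\label{virial}
4\int|\nabla\rho|^2=\int w(1-w)\,.
\ee
Define the real number $N$ so that the flux is $2\pi N$. Then (\ref{BPS}), (\ref{energy}) and (\ref{virial}) give
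\be\label{flux}
4\pi N=\int(1-w)<A\,,\qquad E=\tfrac14\int(1-w)=\pi N\,.
\ee

Let $\cG$ be the space of smooth $u\in\cD_b$ such that $\Delta u$ is integrable and Green's identity holds with no boundary term,
\be\label{Green}
\int\nabla u\cdot\nabla\zeta=-\int\zeta\,\Delta u\qquad\text{for all }\zeta\in\cD_b\,.
\ee
We have just seen that $w\in\cG$. If $u\in\cG$ and $F$ is a smooth function on $\mathbb{R}$, then $F(u)\in\cG$, as one sees by replacing $\zeta$ with $F'(u)\zeta$.

The function $h$ is generally not in $\cG$, but its truncations are. Fix a smooth convex function $T$ that equals $x$ for $x\ge0$ and is constant for $x\le-1$. For $s\ge1$ set
\be
T_s(x)=T(x+s)-s\,,\qquad h_s=T_s(h)\,.
\ee
Then $0\le T_s'\le1$ and $\max(h,-s-1)\le h_s\le0$. As $s\to\infty$, $h_s\to h$ and $T_s'(h)\to1$ almost everywhere. Since $h_s$ is a smooth function of $w$, it lies in $\cG$, and
\be\label{trunc}
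\Delta h_s=p_s-T_s'(h)(1-w)\,,\qquad p_s=T_s''(h)|\nabla h|^2\ge0\,.
\ee
The density $p_s$ vanishes outside the open set $U_s=\{h<-s\}$. Applying (\ref{Green}) to $u=h_s$, first with $\zeta=1$ and then with $\zeta=h_s$, we find
\be\label{truncbounds}
\int p_s\le4\pi N\,,\qquad\int p_s\to4\pi N\,,\qquad\int|\nabla h_s|^2\le4\pi N(s+1)\,.
\ee
The measure of the vortex will be the limit of $p_s/4\pi$. Some of this mass can leave every compact subset of $S$, so we need a boundary to receive it.

\section{The ideal boundary of a surface}

The boundary suited to the Neumann problem is due to Kuramochi \cite{Kur,CC}. The representation of potentials by measures on its minimal points is classical, and the argument with upper envelopes used below comes from Choquet theory \cite{Phe}. We prove the versions that we need.

Fix $m\in C_c^\infty(S)$ with $m\ge0$ and $\int m=1$, and set
\be
L=-\Delta+m\,,\qquad\langle u,v\rangle=\int(\nabla u\cdot\nabla v+muv)\,,\qquad\|u\|^2=\langle u,u\rangle\,.
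\ee
By the Poincar\'e inequality, $\|u\|$ controls the $H^1$ norm on each relatively compact subdomain, so $\cD$ is a Hilbert space. As $A$ is finite, a uniformly bounded sequence with $\|\zeta_j\|\to0$ also has $\int|\zeta_j|\to0$.

We will use the following maximum principle. Suppose that $u\in\cD$ is continuous, and that $\langle u,\zeta\rangle=\int f\zeta$ for all $\zeta\in\cD_b$, where $f$ is integrable and $f\le0$ outside a compact set $K$, possibly empty. Then
\be\label{MP}
u\le c\,,\qquad\text{where }c=\max\big(0,\max_Ku\big)\,.
\ee
This holds because $\zeta=\min((u-c)_+,1)$ satisfies $\|\zeta\|^2\le\langle u,\zeta\rangle\le0$.

For $f\in C_c^\infty(S)$, define $Gf\in\cD$ by requiring $\langle Gf,\zeta\rangle=\int f\zeta$ for all $\zeta\in\cD$. The operator $G$ is symmetric, $Gf$ is smooth, and $LGf=f$. If $f$ is supported in $K$, then (\ref{MP}) and interior elliptic estimates give
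\be\label{Gbound}
\sup_S|Gf|\le\max_K|Gf|\le C_K\sup|f|\,.
\ee
Our space of test functions is
\be
\cT=\{Gf:f\in C_c^\infty(S)\}=\{g\in\cG:\Delta g\text{ has compact support}\}\,.
\ee
It contains the constants and $C_c^\infty(S)$, and depends only on the conformal structure. By (\ref{Gbound}) it has a uniformly dense sequence $g_1,g_2,\dots$. The map $x\mapsto(g_1(x),g_2(x),\dots)$ embeds $S$ in a product of compact intervals, and $\bS$ is the closure of the image. This is a compact metrisable space in which $S$ is open and dense. The test functions extend continuously to $\bS$ and separate its points.

A point $\xi\in\bS$ is \emph{minimal} if $\delta_\xi$ is the only probability measure $\nu$ on $\bS$ with $\int g\,d\nu=g(\xi)$ for all $g\in\cT$. Every point of $S$ is minimal.

Let $\cC=\cD\cap C(\bS)$. This algebra is dense in $C(\bS)$ by the Stone--Weierstrass theorem. A compact set has \emph{zero capacity} if there are functions $\zeta\in\cC$ with $0\le\zeta\le1$, equal to 1 on the set, and with $\|\zeta\|$ arbitrarily small. Taking maxima shows that finite unions of such sets have zero capacity. So for a polar measure $\mu$ there are $\zeta_j\in\cC$ with
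\be\label{polar}
0\le\zeta_j\le1\,,\qquad\|\zeta_j\|\to0\,,\qquad\int_{\bS}(1-\zeta_j)\,d\mu\to0\,.
\ee
Conversely, (\ref{polar}) implies that $\mu$ is polar. To see this, pass to a subsequence with $\zeta_j\to1$ $\mu$-almost everywhere. The compact sets $\{\zeta_j\ge\half\text{ for all }j\ge l\}$ together carry $\mu$, and the functions $\min(2\zeta_j,1)$ show that each has zero capacity.

The relation between a vortex and its measure can now be stated. It is
\be\label{weak}
\int\big(h\,\Delta g+(1-e^h)g\big)=4\pi\int_{\bS}g\,d\mu\qquad\text{for all }g\in\cT\,.
\ee
Compactly supported $g$ give back (\ref{Taubes}), and $g=1$ shows that the total mass of $\mu$ is the number $N$ in (\ref{flux}).

These notions are elementary if $S$ has finite topological type. Then $S$ is conformally the interior of a compact Riemann surface $\Sigma$, with or without border, minus finitely many points, and $\cD=H^1(\Sigma)$. Test functions extend smoothly to $\Sigma$, with zero normal derivative. Any smooth $u$ on $\Sigma$ with zero normal derivative is a uniform limit of test functions $G(\chi_kLu)$, where the $\chi_k$ are cut-off functions exhausting $S$; this follows from the $H^2$ estimate for the Neumann problem on $\Sigma$. Hence $\cT$ is dense in $C(\Sigma)$. It follows that $\bS=\Sigma$ and that every point is minimal. Zero capacity has its usual $H^1$ meaning, which is zero logarithmic capacity in conformal charts of $\Sigma$.

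Returning to a general surface, we show that \emph{a finite measure carried by the minimal points is determined by the integrals of the test functions}. The method is to approximate exponentials from above. Given $g\in\cT$, the function $e^g$ lies in $\cG$, and
\be
Le^g=e^g\,(m-\Delta g-|\nabla g|^2)\le0
\ee
outside a compact set $K_0$. Choose an increasing sequence $\chi_k\in C_c^\infty(S)$ with $0\le\chi_k\le1$, equal to 1 on $K_0$ and eventually equal to 1 on any given compact set. Define
\be\label{eta}
\eta_k=G(\chi_kLe^g)-e^g\,,\qquad r_k=L\eta_k=(1-\chi_k)|Le^g|\,.
\ee
Then $\eta_k\in\cG\cap\cC$ and $e^g+\eta_k\in\cT$. The integrable functions $r_k$ decrease to zero, so (\ref{MP}) gives $0\le\eta_{k+1}\le\eta_k$, and $\|\eta_k\|^2=\int r_k\eta_k\to0$. Near any compact set, $L\eta_k=0$ for large $k$. Therefore $\eta_k\to0$ locally uniformly in $S$.

We claim that $\eta_k(\xi)\to0$ at every minimal point $\xi$. Consider the sublinear functional
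\be
P(u)=\inf\{g'(\xi):g'\in\cT,\ g'\ge u\}
\ee
on $C(\bS)$. The Hahn--Banach theorem gives a linear functional $\nu\le P$ with $\nu(e^g)=P(e^g)$. It is positive and agrees with $\delta_\xi$ on $\cT$, so it equals $\delta_\xi$. Thus, for any $\varepsilon>0$, some $g'\in\cT$ has $g'\ge e^g$ and $g'(\xi)<e^{g(\xi)}+\varepsilon$. Now $L(e^g+\eta_k-g')\le0$ outside the fixed compact set $K=K_0\cup\operatorname{supp}Lg'$. By (\ref{MP}) and continuity,
\be
e^g+\eta_k-g'\le\max_K\eta_k\qquad\text{on }\bS\,.
\ee
The right-hand side tends to zero, so $\lim\eta_k(\xi)\le\varepsilon$, and the claim follows.

Suppose conversely that $\eta_k(\xi)\to0$ for each of $g=g_1,g_2,\dots$, and let $\nu$ be a probability measure agreeing with $\delta_\xi$ on $\cT$. For these $g$,
\be
\int e^g\,d\nu\le\lim_{k\to\infty}(e^g+\eta_k)(\xi)=\exp\int g\,d\nu\,.
\ee
Equality must then hold in Jensen's inequality, so each $g_l$ is constant $\nu$-almost everywhere, and $\nu=\delta_\xi$. This characterises the minimal points, and shows that they form a Borel set.

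Finally, take two measures carried by the minimal points that agree on $\cT$. They agree on $e^g+\eta_k$, and in the limit on $e^g$. The exponentials $e^g$ span a dense subalgebra of $C(\bS)$, so the measures are equal.

\section{The measure of a vortex}

We construct the measure for a class of functions wide enough to be of use again in section 5. Call a locally integrable function $h\le0$ \emph{admissible} if, for each $s\ge1$, its truncation $h_s$ lies in $\cD$ and the functional
\be\label{lambda}
\lambda_s(\zeta)=\int\big(-\nabla h_s\cdot\nabla\zeta+T_s'(h)(1-e^h)\zeta\big)\,,\qquad\zeta\in\cD_b\,,
\ee
is non-negative for $\zeta\ge0$. We show that \emph{for admissible $h$ there is exactly one measure $\mu$ carried by the minimal points that satisfies (\ref{weak})}, and that as $s\to\infty$,
\be\label{limit}
\lambda_s(\zeta)\to4\pi\int_{\bS}\zeta\,d\mu\qquad\text{for all }\zeta\in\cC\,.
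\ee

On $\cC$, the positive functional $\lambda_s$ is given by a measure on $\bS$ of mass $\lambda_s(1)\le A$. Let $4\pi\mu$ be a weak limit of these measures along some sequence $s\to\infty$. For $\eta\in\cG$, Green's identity gives
\be\label{lambda2}
\lambda_s(\eta)=\int\big(h_s\Delta\eta+T_s'(h)(1-e^h)\eta\big)\,.
\ee
Taking $\eta\in\cT$ and using dominated convergence, we obtain (\ref{weak}).

Next take $\eta=\eta_k$ from (\ref{eta}), for which $\Delta\eta_k=m\eta_k-r_k$. Then
\be
\lambda_s(\eta_k)=\int\big(|h_s|r_k-|h_s|m\eta_k+T_s'(h)(1-e^h)\eta_k\big)\,.
\ee
For $k=1$ this bounds $\int|h_s|r_1$ by $A\sup\eta_1+\int|h|m\eta_1$, so $|h|r_1$ is integrable by Fatou's lemma. For general $k$, letting $s\to\infty$, it gives
\be
4\pi\int_{\bS}\eta_k\,d\mu\le\int\big(|h|r_k+\eta_k\big)\,,
\ee
and the right-hand side tends to zero by dominated convergence. So $\eta_k$ decreases to zero $\mu$-almost everywhere, for each of $g=g_1,g_2,\dots$. By section 3, $\mu$ is carried by the minimal points and is determined by (\ref{weak}). All the weak limits therefore coincide, which proves (\ref{limit}).

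Now let $h$ come from a Neumann vortex. By (\ref{trunc}), $\lambda_s(\zeta)=\int p_s\zeta$, so $h$ is admissible. Its measure $\mu$ has finite mass $N$ and restricts on $S$ to $\sum_id_i\delta_{X_i}$. In particular, there are only finitely many zeros. Conditions (i) and (ii) hold, and it remains to prove (iii). We may assume that $N>0$.

We first compute the asymptotic capacity of the set $U_s=\{h<-s\}$. Let
\be
c_s=\min\{\|\psi\|^2:\psi\in\cD,\ \psi=1\text{ almost everywhere on }U_s\}\,.
\ee
The minimiser $\psi_s$ satisfies $0\le\psi_s\le1$. One competitor is $\min(|h_s|/s,1)$, so (\ref{truncbounds}) gives
\be
c_s\le\frac{1}{s^2}\Big(4\pi N(s+1)+\int mh^2\Big)\,.
\ee
Thus $c_s\to0$, and hence $\int\psi_s\to0$. Since $p_s$ vanishes outside $U_s$,
\be
-\int\nabla h_s\cdot\nabla\psi_s=\int p_s-\int T_s'(h)(1-w)\psi_s\to4\pi N\,.
\ee
By the Cauchy--Schwarz inequality and (\ref{truncbounds}), the square of the left-hand side is at most $4\pi N(s+1)c_s$. Combining the upper and lower bounds,
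\be\label{cap}
s\,c_s\to4\pi N\,.
\ee

We next replace $\psi_s$ by a test function. For $0\le\kappa\in C_c^\infty(U_s)$, let $\zeta$ minimise
\be
\|\zeta\|^2+\int\kappa(1-\zeta)^2
\ee
over $\cD$. Then $\zeta$ is smooth, $0\le\zeta\le1$, and $\zeta=Gf$ with $f=\kappa(1-\zeta)\ge0$. The minimum value is $\int f\zeta+\int f(1-\zeta)=\int f$, and it is at most $c_s$. Let $\kappa$ increase to infinity at every point of $U_s$. Any weak limit of the minimisers equals 1 almost everywhere on $U_s$, so the minimum values tend to $c_s$. We can therefore choose $\zeta_s=Gf_s\in\cT$, with $f_s\ge0$ supported in $U_s$, such that
\be
0\le\zeta_s\le1\,,\qquad\|\zeta_s\|^2\le c_s\,,\qquad s\int f_s\ge(s-1)c_s\,.
\ee
Put $g=\zeta_s$ in (\ref{weak}). As $\Delta\zeta_s=m\zeta_s-f_s$ and $-h>s$ on $U_s$,
\be
4\pi\int_{\bS}\zeta_s\,d\mu\ge s\int f_s-\int m|h|\zeta_s\ge(s-1)c_s-\Big(c_s\int mh^2\Big)^{1/2}\,.
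\ee
By (\ref{cap}), the right-hand side tends to $4\pi N=4\pi\mu(\bS)$. So the functions $\zeta_s$ satisfy (\ref{polar}), and $\mu$ is polar. Every Neumann vortex therefore determines a vortex measure, and $4\pi N<A$ by (\ref{flux}).

\section{Existence of a vortex with a given measure}

Let $\mu$ be a vortex measure of mass $N$, with $4\pi N<A$. For $N=0$ we take the vacuum $h=0$, so assume that $N>0$. Since $S$ is dense in $\bS$, there are non-negative $f_j\in C_c^\infty(S)$ with $\int f_j=N$ that converge weakly to $\mu$ as measures on $\bS$. We solve the Taubes equation with these smooth sources and pass to the limit. No global Sobolev or Poincar\'e inequality is available on $S$, and none will be needed.

For fixed $j$, consider the functional
\be
I[u]=\int\Big(\half|\nabla u|^2+(e^u-1-u)+4\pi f_ju\Big)
\ee
on $\cD$, which may take the value $+\infty$. Choose a connected, relatively compact, smooth subdomain $K$ of area $A_K>4\pi N$ that contains the supports of $m$ and $f_j$. Put $c=\int mu$. The Poincar\'e inequality on $K$, and the bound $e^u-1-u\ge\max(0,|u|-1)$, give
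\be
I[u]\ge\half\|\nabla u\|_{L^2}^2-C\|\nabla u\|_{L^2}+(A_K-4\pi N)|c|-A_K\,.
\ee
A minimising sequence is therefore bounded in $\cD$. A subsequence converges weakly and almost everywhere, and by lower semicontinuity its limit $u_j$ is a minimiser. We may take $u_j\le0$, because $I[\min(u,0)]\le I[u]$. Variation gives
\be\label{EL}
\int\big(\nabla u_j\cdot\nabla\zeta+(e^{u_j}-1+4\pi f_j)\zeta\big)=0\qquad\text{for all }\zeta\in\cD_b\,,
\ee
so $u_j$ is smooth. Let $b$ be the minimum of $u_j$ on the support of $f_j$. For $\zeta=\min((b-u_j)_+,1)$, the integrand in (\ref{EL}) is non-positive, and is negative where $\zeta>0$. Hence $u_j\ge b$, and $u_j\in\cG$.

To take the limit, recall that a sequence of subharmonic functions on a disc, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. Since $u_j\le0$ and $\Delta u_j\ge-1$, this applies in each coordinate disc after adding a fixed smooth function. Along a diagonal subsequence, the same alternative holds throughout the connected surface $S$. The first alternative is excluded, because (\ref{EL}) with $\zeta=1$ gives $\int e^{u_j}=A-4\pi N>0$.

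So we may assume that $u_j\to h\le0$ in $L^1_{\rm loc}$ and almost everywhere. Put $\zeta=g\in\cT$ in (\ref{EL}), apply Green's identity for $g$, and let $j\to\infty$. The result is (\ref{weak}). By (i), $h$ solves (\ref{Taubes}) and defines a smooth solution of the Bogomolny equations. The choice $\zeta=e^{u_j}$ gives $4\int|\nabla e^{u_j/2}|^2\le A$, so $\rho=e^{h/2}$ lies in $\cD_b$ and the energy is finite.

It remains to verify the boundary condition. The function $T_s(u_j)$ lies in $\cG$ and satisfies
\be
\Delta T_s(u_j)=p_{s,j}-T_s'(u_j)(1-e^{u_j})\,,\qquad p_{s,j}=T_s''(u_j)|\nabla u_j|^2+4\pi f_jT_s'(u_j)\ge0\,.
\ee
As in (\ref{truncbounds}), its Dirichlet integral is at most $4\pi N(s+1)$. Hence $T_s(u_j)\to h_s$ weakly in $\cD$, and $\lambda_s(\zeta)=\lim_j\int p_{s,j}\zeta$. So $h$ is admissible. By (ii), the measure assigned to $h$ in section 4 is the given $\mu$, and (\ref{limit}) holds.

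The possible failure of the Neumann condition is measured by
\be
\ell(\zeta)=-\int(\nabla\zeta\cdot\nabla w+\zeta\Delta w)\,,\qquad\zeta\in\cD_b\,.
\ee
Using $w\nabla h=\nabla w$, $\nabla h\cdot\nabla w=4|\nabla\rho|^2$ and (\ref{weq}), we find
\be
\lambda_s(w\zeta)=-\int T_s'(h)\,(\nabla\zeta\cdot\nabla w+\zeta\Delta w)\to\ell(\zeta)\,.
\ee
For $\zeta\ge0$ we have $0\le\lambda_s(w\zeta)\le\lambda_s(\zeta)$, since $0\le w\le1$. So $\ell$ is a positive functional on $\cD_b$, and by (\ref{limit}), $\ell(\zeta)\le4\pi\int\zeta\,d\mu$ for $0\le\zeta\in\cC$.

Only now do we use (iii). Let $\zeta_j$ be as in (\ref{polar}). Since $-\Delta w\le1$,
\be
\ell(1)=\ell(\zeta_j)+\ell(1-\zeta_j)\le\|\nabla w\|_{L^2}\|\zeta_j\|+\int\zeta_j+4\pi\int_{\bS}(1-\zeta_j)\,d\mu\,,
\ee
and all three terms on the right tend to zero. Positivity then gives $|\ell(\zeta)|\le\ell(1)\sup|\zeta|=0$ for every $\zeta\in\cD_b$. The solution is therefore a Neumann vortex, and its measure is $\mu$.

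\section{Fractional vortices and the moduli space}

We now examine the solutions near the boundary when $S$ is the interior of a compact surface, with non-empty smooth boundary and a metric smooth up to that boundary. Putting $g=Gf$ in (\ref{weak}) shows that
\be
h(x)=\int G(x,\cdot)\,(1-e^h+mh)-4\pi\int_{\bS}G(x,\xi)\,d\mu(\xi)\,,
\ee
where $G(x,\xi)$ is the classical Neumann Green function of $L$. Near a boundary point choose a conformal coordinate $z$ on an upper half-disc that avoids the interior zeros and the support of $m$. By the method of images, the even extension of $h$ satisfies $(\pr_1^2+\pr_2^2)h=\Omega(e^h-1)+8\pi\mu$. Hence, near $z=0$,
\be\label{local}
h(z)=4\int_{-\varepsilon}^{\varepsilon}\log|z-t|\,d\mu(t)+u(z)\,,\qquad(\pr_1^2+\pr_2^2)u=\Omega(e^h-1)\,,
\ee
where $u$ is even and $C^1$. This explains condition (iii). The inward normal derivative of $h$ is $4\pi\mu$, so formally $J_t=-2\pi e^h\mu$, and this vanishes when $\mu$ lives on the set where $h=-\infty$.

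Suppose that $\rho$ is H\"older continuous on $\bS$ with exponent $\gamma$, and that $z=0$ is in the support of $\mu$. Then $\rho(0)=0$, since otherwise $p_s$ would vanish near this point for large $s$, contradicting (\ref{limit}). So $h\le2\gamma\log|z|+C$. On the other hand, (\ref{local}) and dominated convergence give
\be
\lim_{y\downarrow0}\frac{h(iy)}{\log y}=4\mu(\{0\})\,.
\ee
Each boundary point in the support of $\mu$ thus has mass at least $\half\gamma$, so the support is finite.

Conversely, near an isolated boundary atom of mass $\half\alpha$ there is a gauge in which
\be\label{frac}
\phi=z^\alpha e^{u/2}\,,\qquad a=-\half*du\,,\qquad(\pr_1^2+\pr_2^2)u=\Omega\,(|z|^{2\alpha}e^u-1)\,,
\ee
with $\pr_2u=0$ on the real axis. The power $z^\alpha$ is single-valued on the half-disc for any $\alpha>0$. This is a fractional vortex, which contributes $\pi\alpha$ to the flux and $\half\pi\alpha$ to the energy. At boundary points outside the support of $\mu$, (\ref{frac}) holds with $\alpha=0$. So $\rho$ is H\"older continuous exactly when $\mu$ has finite support.

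For an integer $k\ge1$, we say that a vortex is $C^k$ if $\phi$ and $a$ are $C^k$ up to the boundary in suitable local gauges. Then $\rho$ is Lipschitz, so (\ref{frac}) applies. If $\alpha$ is an integer, Schauder estimates for the Neumann problem show that $u$ is smooth up to the boundary, and so are the fields. If $\alpha>k$, then $z^\alpha$ and $|z|^{2\alpha}$ have H\"older continuous $k$th derivatives, $u$ is $C^{k+2}$, and the fields are $C^k$. If $\alpha\le k$ and $\phi$ is $C^k$ in some gauge, then $\alpha$ must be an integer, by Taylor's theorem, because $|\phi|$ is comparable to $|x^1|^\alpha$ along the boundary. A single atom obeys the inequality $4\pi N<A$ when $2\pi\alpha<A$. We therefore have a sharp answer to the question about half-vortices in \cite{MZ}.

\begin{quote}\itshape
A Neumann vortex is $C^k$ if and only if its boundary measure is a finite sum of atoms of masses $\half\alpha_i$, where each $\alpha_i$ is an integer or exceeds $k$. The smooth solutions are precisely the combinations of vortices and half-vortices. Every $C^k$ solution is such a combination if and only if $A\le2\pi k$. If $A>2\pi k$, every flux in the interval $(\pi k,\half A)$ is attained by a $C^k$ solution.
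\end{quote}

These $C^k$ solutions satisfy $J_t=0$ at every boundary point, so the loss of flux quantisation does not depend on the weak formulation (\ref{Neumann}).

We turn to the moduli space, allowing $S$ to be arbitrary again. For real $N$ with $0\le4\pi N<A$, the space $\mathcal{M}_N$ of Neumann vortices of flux $2\pi N$ is stratified by the number $q$ of interior vortices,
\be
\mathcal{M}_N=\bigsqcup_{0\le q\le N}\mathrm{Sym}^q(S)\times\mathcal{P}_{N-q}\,.
\ee
Here $\mathcal{P}_c$ is the convex set of polar measures of mass $c$ on the minimal boundary points. The natural topologies on the two sides agree: \emph{for Neumann vortices, $\rho_j\to\rho$ in $H^1(S)$ if and only if $\int g\,d\mu_j\to\int g\,d\mu$ for all $g\in\cT$.}

To prove this, note that either hypothesis gives $\int w_j\to\int w>0$. By the compactness argument of section 5, every subsequence of the functions $\log w_j$ has a further subsequence converging in $L^1_{\rm loc}$ and almost everywhere. If $\rho_j\to\rho$, the limit is $h$, and (\ref{weak}) gives the convergence of the measures. If instead the measures converge, the limit satisfies (\ref{weak}) for $\mu$, so it equals $h$ by section 8. Then $\rho_j\to\rho$ in $L^2$, and the Dirichlet integrals converge by (\ref{virial}), so $\rho_j\to\rho$ in $H^1$.

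If $S$ has finite topological type, this topology is weak convergence of measures on $\Sigma$. Suppose also that $S$ is not closed. We can move the interior vortices to points of $\pr S$ and then scale the boundary measure down to zero. So \emph{every Neumann vortex is joined to the vacuum by a continuous path of Neumann vortices}, and $N$ takes every value in $[0,A/4\pi)$. On a smooth disc, the real projective space $\mathbb{RP}^{2N}$ of \cite{MZ} is the part of $\mathcal{M}_N$ with smooth fields. Within it, a vortex that reaches the boundary can split only into two halves. In $\mathcal{M}_N$ it can split into any number of pieces, in any proportions.

\section{Examples}

Our first example is explicit. Let $S$ be a compact geodesic triangle of curvature $-\half$, with its edges removed and with angles $\theta_1,\theta_2,\theta_3$. Let $S'$ be another, with angles $\theta_i'\ge\theta_i$. Map $S$ conformally onto $S'$, vertex to vertex, and define $e^h$ as the ratio of the pulled-back metric to the metric of $S$. This is Witten's construction of hyperbolic vortices \cite{Wit}, which was applied to triangle maps in \cite{MM}. Equality of the two curvatures gives $\Delta h=e^h-1$, and the normal derivative of $h$ vanishes on the edges because they are geodesic in both metrics.

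In a half-disc coordinate at the $i$th vertex, $\Omega$ is $|z|^{2\theta_i/\pi-2}$ times a positive continuous function, and similarly for $S'$. So $h-\frac{2}{\pi}(\theta_i'-\theta_i)\log|z|$ is bounded, and reflection in the edges shows that (\ref{weak}) holds with an atom of mass $(\theta_i'-\theta_i)/2\pi$ at each vertex. By section 8, $h$ is the Neumann vortex with this measure. The areas are $A=2(\pi-\sum\theta_i)$ and $A'=2(\pi-\sum\theta_i')$, so the flux is
\be
\half(A-A')=\sum_i(\theta_i'-\theta_i)=2\pi N\,,
\ee
as expected. The inequality $4\pi N<A$ becomes $\sum\theta_i'<\pi$, which is exactly the condition for $S'$ to exist.

The second example has no individual vortices at all. In a conformal chart on a smooth boundary, take an interval of length $e^{-1}$. Form a Cantor set $Z$ by repeatedly keeping the two ends of each interval, so that stage $j$ has $2^j$ intervals of length $l_j=\exp(-2^j)$. Let $\nu$ give each of these the mass $2^{-j}$. For $z\in Z$,
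\be
\int\log\frac{1}{|z-t|}\,d\nu(t)\ge\sum_{j\ge1}2^{-j}\log\frac{l_{j-1}}{l_j}=\infty\,.
\ee
A compact set on which a logarithmic potential is infinite has zero capacity \cite{Ran}, so $N\nu$ is a vortex measure. For $0<4\pi N<A$ it gives a solution of energy $\pi N$. By (\ref{local}), $|\phi|$ is continuous up to the boundary and vanishes exactly on the uncountable set $Z$. The measure has no atoms.

Finally, let $S$ be any bounded plane domain, for example the interior of the Koch snowflake, or a domain with infinitely many holes. Given interior points of total multiplicity $q$, there is a Neumann vortex with exactly these interior zeros if and only if $4\pi q<A$. Among all such solutions just one has the least possible energy $\pi q$, namely the one with no boundary measure.

\section{Uniqueness of the vortex with a given measure}

Let $h$ and $h'$ be locally integrable and bounded above, and suppose that both satisfy (\ref{weak}) for the same vortex measure. Their interior singularities cancel, so $v=h-h'$ is smooth on $S$. The function $b=e^h-e^{h'}$ is smooth and bounded. We do not know that $v$ has finite Dirichlet integral, so the convexity argument of \cite{MZ} is not available, and we approximate $v$ by test functions instead.

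Subtracting the two versions of (\ref{weak}), with $g=Gf$, gives
\be
\int vf=\int(mv-b)\,Gf\qquad\text{for all }f\in C_c^\infty(S)\,.
\ee
With cut-off functions $\chi_k$ as in section 3, set $v_k=G(mv-\chi_kb)\in\cT$. If $f$ is supported in a compact set $K$, the symmetry of $G$ and (\ref{Gbound}) give
\be
\Big|\int(v_k-v)f\Big|=\Big|\int(1-\chi_k)\,b\,Gf\Big|\le C_K\sup|f|\int(1-\chi_k)|b|\,.
\ee
So $v_k\to v$ in $L^1_{\rm loc}$, and almost everywhere along a subsequence. Now $\Delta v_k=m(v_k-v)+\chi_kb$, and Green's identity with $\zeta=\tanh v_k$ gives
\be
\int\big(m(v_k-v)+\chi_kb\big)\tanh v_k=-\int\frac{|\nabla v_k|^2}{\cosh^2v_k}\le0\,.
\ee
In the limit, $\int b\tanh v\le0$. Away from the interior zeros, $b$ has the same sign as $v$, so $v=0$. Since $h$ determines the fields up to gauge, two Neumann vortices with the same measure are gauge equivalent. This completes the proof of the result stated in section 1.

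\section{Conclusions}

We have classified the finite-energy BPS vortices with Neumann boundary condition on every connected, oriented surface of finite area. They correspond to measures that are integral in the interior and polar on the minimal boundary, and the Bradlow inequality is the only further constraint. The energy always equals half the flux. Quantisation of the flux, on the other hand, comes from smoothness. On a compact surface with smooth boundary, it holds for all $C^k$ solutions precisely when $A\le2\pi k$.

Our proofs use the finiteness of the area throughout, and we have not treated surfaces such as the half-plane. Nor have we considered dynamics. It would be interesting to know whether the $L^2$ metric studied in \cite{GL} extends to the strata of fractional vortices, and whether a smooth vortex can break into unequal fractions with finite kinetic energy.

\noindent\textbf{Note on methods.} The use of truncations to detect the part of a source that lies on a set of zero capacity, in sections 2, 4 and 5, is adapted from the theory of renormalised solutions \cite{DMOP}. Equations with an exponential nonlinearity and a measure as source were studied in the plane by V\'azquez \cite{Vaz}. The argument of section 8 is a form of Kato's inequality.

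\end{document}
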